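\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Rq}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\lb{\lambda}
\def\eps{\varepsilon}
\def\Ga{\Gamma}
\def\Aa{{\mathcal A}}
\def\NN{{\mathbb N}}
\def\rl{{\mathbb R}}
\def\ii{{\rm i}}
\def\TP{{\rm TP}}
\def\Z{{\bf Z}}

\begin{document}

\title[Total positivity in stable semigroups: a short proof]{A short proof of the total positivity criterion\\ for stable semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Simon's criterion for a strictly stable semigroup to be totally positive of order $n$ in space-time. Sufficiency comes from the Post--Widder formula, because differentiating $e^{-t\lb^\a}$ in $\lb$ amounts to a fractional integration in $t$. Necessity comes from the sign of two Vandermonde determinants. We also correct a slip in the original statement, and show that the drifted Cauchy kernel is strictly totally positive in the same range.
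\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $p_{\a,\rho}(t,x)$ be the transition density of the strictly stable semigroup with index $\a$ and positivity parameter $\rho$, normalized by
$$\int_\rl e^{\ii\lb x}\,p_{\a,\rho}(t,x)\,dx\;=\;\exp\left(-t\vert\lb\vert^\a e^{\ii\pi\a(\frac12-\rho)\,{\rm sgn}(\lb)}\right),\qquad t>0,\ \lb\in\rl.$$
We are only concerned with $x>0$, so we discard $\rho=0$. The admissible parameters are then $\a\in(0,2]$ and $\rho\in(0,1]$ with $1-1/\a\le\rho\le1/\a$ and $(\a,\rho)\neq(1,1)$. The density is bounded and continuous in $x$, and scaling gives
\begin{equation}
\label{Scal}
x\,p_{\a,\rho}(t,x)\;=\;g(x/t^{1/\a})\;=\;h(t/x^\a),\qquad t,x>0,
\end{equation}
where $g(z)=z\,p_{\a,\rho}(1,z)$ and $h(z)=g(z^{-1/\a})$. For $\rho=1$, which forces $\a<1$, we write $p_\a=p_{\a,1}$. This is the positive stable semigroup:
\begin{equation}
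\label{Lap}
\int_0^\infty e^{-\lb x}\,p_\a(t,x)\,dx\;=\;e^{-t\lb^\a},\qquad t,\lb>0.
\end{equation}

A kernel $K$ on $(0,\infty)^2$ is $\TP_n$ if $\det[K(t_i,x_j)]_{1\le i,j\le m}\ge0$ whenever $m\le n$, $t_1<\cdots<t_m$ and $x_1<\cdots<x_m$. This property survives transposition, increasing changes of variable, multiplication by a positive function of one variable, and pointwise limits. It also survives composition, by the continuous Cauchy--Binet formula (see Lemma 3.1.1 in \cite{K}):
\begin{equation}
\label{CB}
\det\left[\int_0^\infty K(t_i,u)L(u,x_j)\,du\right]=\int_{0<u_1<\cdots<u_m}\det[K(t_i,u_k)]\,\det[L(u_k,x_j)]\,du,
\end{equation}
valid for non-negative kernels when the integrals on the left are finite. Throughout, we fix $n\ge2$ and set $\NN=\{0,1,2,\ldots\}$ and
$$\Aa_n\;=\;\{1,1/2,\ldots,1/n\}\,\cup\,(0,1/n).$$
This note gives a new proof of the two theorems of Simon's paper \cite{S3}. The first one deals with the positive case.

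\begin{Theo}
Let $\a\in(0,1)$. The kernel $p_\a(t,x)$ is $\TP_n$ if and only if $\a\in\Aa_n$.
\end{Theo}

Karlin settled the case of infinite order and raised the question of finite orders, see p.~390 in \cite{K}. Simon treated $n=2$ in \cite{S1}, necessity in \cite{S2}, and the remaining range $\a<1/n$ in \cite{S3}. That last proof expands a power of the stable random variable as an infinite product of Beta variables, establishes a local limit theorem for the partial products, and applies a theorem of Karlin on the kernel $(u-t)_+^\b$ to each factor.

We keep the kernel $(u-t)_+^\b$, whose total positivity we reprove in a few lines, and we need neither the product nor the limit theorem. In their place we use the identity
\begin{equation}
\label{Key}
-\frac{\partial}{\partial\lb}\,e^{-t\lb^\a}\;=\;\frac{\a t}{\Ga(\frac1\a-1)}\int_t^\infty(u-t)^{\frac1\a-2}\,e^{-u\lb^\a}\,du,
\end{equation}
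both sides of which equal $\a t\lb^{\a-1}e^{-t\lb^\a}$. It says that a derivative in $\lb$ acts as a fixed integral operator in $t$. If this operator is $\TP_n$, then all the derivatives of the Laplace transform (\ref{Lap}) inherit the property, and the Post--Widder formula hands it over to the density. Kwa\'snicki and Simon \cite{KS} have used the same inversion formula to study sign changes in another problem, that of bell-shaped functions.

The main result of \cite{S3} concerns the two-sided case. It involves the parameters $\gamma=1/\rho-1$ and $\delta=1/(\a\rho)-1$.

\begin{Theo}
Let $(\a,\rho)$ be admissible with $\rho<1$. Then
$$p_{\a,\rho}(t,x)\ \mbox{is}\ \TP_n\quad\Leftrightarrow\quad\rho,\,\a\rho\in\Aa_n\quad\Leftrightarrow\quad\gamma,\,\delta\in\NN\cup[n-1,\infty).$$
\end{Theo}

The second equivalence is just a change of notation. We point out that the condition printed in \cite{S3} is ``$(\gamma,\delta)\in\NN^2$ or $\inf(\gamma,\delta)\ge n-1$''. This is sufficient, but it is not necessary: it overlooks the case where one parameter is a small integer and the other is a large non-integer. For instance $(\a,\rho)=(4/7,1/2)$ gives $(\gamma,\delta)=(1,5/2)$ and a $\TP_3$ kernel, in agreement with Corollary 2 of \cite{S3} in dimension one. The slip lies in the statement only, and Theorem 2 is what the arguments of \cite{S3} actually yield.

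As in \cite{S3}, sufficiency in Theorem 2 follows from Theorem 1 and a factorization of Zolotarev. Necessity is obtained there by quoting \cite{S2} for $\a=1$, reducing $\a>1$ to $\a<1$ by duality, and evaluating a Wronskian at zero and, with more effort, at infinity. Here one elementary lemma covers both ends and all the parameters, and nothing is differentiated.

Section 2 contains the proofs. Apart from (\ref{CB}), they rely only on textbook formul\ae{} for stable densities, which are stated where they are used. Section 3 gives two brief applications and is not needed for the theorems.

\section{Proofs}

\subsection{Proof of Theorem 1}

We prove sufficiency here. Necessity is the case $\rho=1$ of the argument given in 2.2. Set $z_+^\b=z^\b$ for $z>0$ and $z_+^\b=0$ otherwise. The following fact is classical, see Theorems 3.2.1 and 10.1.1 in \cite{K}. The proof we include is a determinantal form of the usual Descartes--Rolle induction; compare Section 2 of \cite{Kh}.

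\begin{Lemm}
If $\b\in\NN\cup[n-2,\infty)$, then the kernel $(u-t)_+^\b$ is $\TP_n$.
\end{Lemm}

\begin{proof}
We show by induction on $m$ that $D=\det[(u_j-t_i)_+^\b]_{1\le i,j\le m}\ge0$ for all increasing real sequences $(t_i)$ and $(u_j)$, provided $\b\in\NN$ or $\b>m-2$. This is clear for $m=1$. It is also clear for $\b=0$, since the matrix then has a zero row, or two equal rows, or is triangular with unit diagonal.

Let $m\ge2$ and $\b>0$. By translation we may take $t_1=0$, and we may assume $u_1>0$ because otherwise the first column vanishes. Dividing the $j$-th column by $u_j^\b$ turns the entries into $(1-t_i/u_j)_+^\b$ and the first row into $(1,\ldots,1)$. Subtract from each column the preceding one and expand along this row. Since
$$(1-t_i/u_j)_+^\b-(1-t_i/u_{j-1})_+^\b\;=\;\b t_i\int_{u_{j-1}}^{u_j}(v-t_i)_+^{\b-1}\,\frac{dv}{v^{\b+1}},$$
multilinearity gives
$$D\;=\;\prod_{j=1}^m u_j^\b\;\prod_{i=2}^m\b t_i\;\int_{u_1}^{u_2}\!\!\cdots\int_{u_{m-1}}^{u_m}\det\left[(v_j-t_i)_+^{\b-1}\right]_{2\le i,j\le m}\,\prod_{j=2}^m\frac{dv_j}{v_j^{\b+1}}\cdot$$
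The integrand is non-negative by the induction hypothesis for $(m-1,\b-1)$.
\end{proof}

Now let $\a\in\Aa_n$ with $\a<1$, so that Lemma 1 applies to $\b=1/\a-2$. For $N\in\NN$, set
$$E_N(t,\lb)\;=\;\left(-\frac{\partial}{\partial\lb}\right)^{\!N}e^{-t\lb^\a}\;=\;\int_0^\infty y^Ne^{-\lb y}\,p_\a(t,y)\,dy.$$
This is $e^{-t\lb^\a}$ times a polynomial in $t$ whose coefficients are continuous in $\lb>0$. We may therefore differentiate (\ref{Key}) $N$ times under the integral sign, and we get
\begin{equation}
\label{Rec}
E_{N+1}(t,\lb)\;=\;\frac{\a t}{\Ga(\b+1)}\int_0^\infty(u-t)_+^\b\,E_N(u,\lb)\,du.
\end{equation}
The exponential kernel $e^{-t/y}=\lim_{k\to\infty}y^{-k}(y-t/k)_+^k$ is $\TP_n$ by Lemma 1, hence so is $E_0(t,1/x)=e^{-t/x^\a}$. By (\ref{Rec}), Lemma 1 and (\ref{CB}), it follows inductively that $E_N(t,1/x)$ is $\TP_n$ in $(t,x)$ for every $N$.

Finally, if ${\bf G}_{N+1}$ is a sum of $N+1$ independent standard exponential variables, then
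$$\frac{(N/x)^{N+1}}{N!}\,E_N(t,N/x)\;=\;{\mathbb E}\left[p_\a\left(t,\,x\,{\bf G}_{N+1}/N\right)\right]\;\longrightarrow\;p_\a(t,x)\qquad\mbox{as }N\to\infty,$$
by the law of large numbers. This is the Post--Widder formula, see Chapter VII of \cite{W}. It exhibits $p_\a$ as a pointwise limit of $\TP_n$ kernels. \qed

\begin{Rq}
After Laplace inversion, (\ref{Key}) is equivalent to a known size-bias identity, which splits off a Beta factor with parameters $(1,1/\a-1)$ from the Mittag-Leffler law; see Formula (2.36) in \cite{HJL}. Iterating that identity produces the Beta factors of \cite{BS,S3}, so the two proofs have a common root. The gain from working with the Laplace transform is that the identity is immediate and that the convergence is pointwise from the outset.
\end{Rq}

\subsection{Proof of Theorem 2}

We use two classical facts. For $\theta\in(0,1)$, let $\Z_\theta$ have density $p_\theta(1,\cdot)$, and set $\Z_1=1$.

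\smallskip

(a) \emph{Zolotarev's factorization} (Formula (3.3.16) in \cite{Z}). The independent quotient $(\Z_{\a\rho}/\Z_\rho)^\rho$ has density $\rho^{-1}p_{\a,\rho}(1,\cdot)$ on $(0,\infty)$.

\smallskip

(b) \emph{The expansions at zero and at infinity} (Section 2.5 in \cite{Z}). For all admissible $(\a,\rho)$, the functions in (\ref{Scal}) have the following asymptotic expansions as $z\to0+$:
\begin{align*}
g(z)&\;\sim\;\sum_{k\ge1}(-1)^{k-1}\,\frac{\Ga(1+k/\a)}{\pi\,k!}\,\sin(\pi k\rho)\,z^k,\\
h(z)&\;\sim\;\sum_{k\ge1}(-1)^{k-1}\,\frac{\Ga(1+k\a)}{\pi\,k!}\,\sin(\pi k\a\rho)\,z^k.
\end{align*}

Both facts can be checked on the Mellin transform (Theorem 2.6.3 in \cite{Z})
$$\int_0^\infty z^{s-1}g(z)\,dz\;=\;\frac1\pi\,\Ga(s)\,\Ga(1-s/\a)\,\sin(\pi\rho s),\qquad-1<\Re(s)<\a.$$
For (a), compare it with ${\mathbb E}[\Z_\theta^s]=\Ga(1-s/\theta)/\Ga(1-s)$. For (b), note that it decays exponentially in vertical strips because $2\rho<1+1/\a$, and move the line of Mellin inversion across the points $s=-k$ or $s=k\a$.

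\medskip

We begin with sufficiency. By scaling, $(u/\Z_\rho)^\rho$ has density $x\mapsto u\,p_\rho(x,u)/(\rho x)$ for every $u>0$. Hence (a) means that, for $\a\rho<1$,
\begin{equation}
\label{Zol}
x\,p_{\a,\rho}(t,x)\;=\;\int_0^\infty p_{\a\rho}(t,u)\,p_\rho(x,u)\,u\,du,\qquad t,x>0,
\end{equation}
and that $x\,p_{\a,\rho}(t,x)=t\,p_\rho(x,t)$ for $\a\rho=1$. These identities hold everywhere, both sides being continuous in $x$. If $\rho,\a\rho\in\Aa_n$, then $p_{\a,\rho}$ is $\TP_n$ by Theorem 1 and (\ref{CB}).

For necessity we allow $\rho=1$, and we use the following lemma.

\begin{Lemm}
Let $\theta\in(0,1]$, and let $\varphi:(0,\infty)\to\rl$ have an asymptotic expansion
$$\varphi(z)\;\sim\;\sum_{k\ge1}(-1)^{k-1}c_k\sin(\pi k\theta)\,z^k,\qquad z\to0+,$$
with all $c_k>0$. If the kernel $\varphi(x/y)$ is $\TP_n$, then $\theta\in\Aa_n$.
\end{Lemm}

\begin{proof}
Suppose $\theta\notin\Aa_n$. Then $1/m<\theta<1/(m-1)$ for some $m\in\{2,\ldots,n\}$, so that $\sin(\pi k\theta)$ is positive for $1\le k<m$ and negative for $k=m$. Consider the $m\times m$ matrices
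$$A=[2^{ik}],\qquad B=[2^{-kj}],\qquad C_\eps={\rm diag}\left((-1)^{k-1}c_k\sin(\pi k\theta)\,\eps^k\right).$$
By Vandermonde's formula, $\det A>0$ and $\det B$ has the sign $(-1)^{m(m-1)/2}$. The sign of $\det C_\eps$ is $-(-1)^{m(m-1)/2}$, and so $\det(AC_\eps B)<0$. Take $x_i=\eps2^i$ and $y_j=2^j$. Since $C_\eps^{-1}=O(\eps^{-m})$, we have
$$[\varphi(x_i/y_j)]\;=\;AC_\eps B+o(\eps^m)\;=\;AC_\eps\,(I+o(1))\,B\qquad\mbox{as }\eps\to0+.$$
This matrix has a negative determinant for small $\eps$, a contradiction.
\end{proof}

If $p_{\a,\rho}$ is $\TP_n$, then so are the kernels $g(x/y)$ and $h(x/y)$, by (\ref{Scal}). By (b) and Lemma 2, the first one forces $\rho\in\Aa_n$ and the second one forces $\a\rho\in\Aa_n$. Both theorems are proved. \qed

\begin{Rq}
The obstruction is the sign of $\prod_{k\le m}\sin(\pi k\theta)$, as in \cite{S2,S3}. For the Cauchy kernel, a related separation of variables appears in Section 3.2 of \cite{S2}, through a convergent series of Schur functions. Lemma 2 needs only finitely many terms of an expansion that may diverge, which is why no distinction between $\a<1$, $\a=1$ and $\a>1$ arises.
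\end{Rq}

\section{Applications to related kernels}

\subsection{The drifted Cauchy kernel}

For $\rho\in(0,1)$, consider
$$K_\rho(t,x)\;=\;\frac{1}{t^2+2\cos(\pi\rho)\,tx+x^2}\;=\;\frac{\pi\,p_{1,\rho}(t,x)}{t\sin(\pi\rho)}\cdot$$
By Theorem 2, this kernel is $\TP_n$ exactly when $\rho\in\Aa_n$, which is Corollary 1 of \cite{S3}. Simon conjectured in \cite{S2} that its minors of order at most $n$ are strictly positive for $\rho<1/n$, and this is left open in Remark 2(b) of \cite{S3}. The conjecture follows from the case $\a=1$ of the next statement.

\begin{Prop}
If $\rho,\a\rho\in\Aa_n\setminus\{1\}$, then all minors of $p_{\a,\rho}$ of order at most $n$ are positive.
\end{Prop}

\begin{proof}
By (\ref{Zol}) and (\ref{CB}), a minor of order $m\le n$ is a positive multiple of
$$\int_{0<u_1<\cdots<u_m}\det[p_{\a\rho}(t_i,u_k)]\,\det[p_\rho(x_j,u_k)]\;u_1\cdots u_m\,du.$$
Both determinants are non-negative by Theorem 1. They are real analytic in $u$, because a positive stable density is given on $(0,\infty)$ by a convergent series in fractional powers (Formula (14.31) in \cite{Sa}). Neither vanishes identically, since by (\ref{Lap}) the functions $p_\theta(t,\cdot)$, $t>0$, are linearly independent. Hence both are positive almost everywhere.
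\end{proof}

\subsection{The isotropic semigroup}

For $\a\in(0,1)$, the heat kernel of $-(-\Delta)^\a$ on $\rl^d$ at distance $r$ is
$$R(t,r)\;=\;\int_0^\infty p_\a(t,x)\,(4\pi x)^{-d/2}e^{-r^2/(4x)}\,dx.$$
Lemma 2 gives Corollary 2 of \cite{S3} in all dimensions at once.

\begin{Prop}
The kernel $R(t,r)$ is $\TP_n$ if and only if $\a\in\Aa_n$.
\end{Prop}

\begin{proof}
Sufficiency follows from Theorem 1, the total positivity of the exponential kernel, and (\ref{CB}). Conversely, let $h$ be as in (\ref{Scal}) with $\rho=1$. The substitution $v=r^2/(4x)$ gives $r^dR(t,r)=H(t/r^{2\a})$, where
$$H(z)\;=\;\pi^{-d/2}\int_0^\infty h\left(z(4v)^\a\right)v^{d/2-1}e^{-v}\,dv.$$
Since $h$ is bounded, the remainder after $m$ terms in (b) is $O(z^{m+1})$ on the whole half-line, and we may integrate term by term. This multiplies the $k$-th coefficient by $\pi^{-d/2}4^{k\a}\Ga(k\a+d/2)>0$, so Lemma 2 applies to $H$ with $\theta=\a$.
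\end{proof}

\end{document}
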